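\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bI}{\beta^{I}}
\newcommand{\beq}{\beta_{eq}}

\title{A short proof of the symmetric shading equilibrium\\ in the Myerson auction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a seller fits the Myerson auction to the bids she observes, bidders can gain
by distorting their bid distributions. Abeille, Calauz\`enes, El Karoui, Nedelec
and Perchet described a symmetric equilibrium of this game whose payoffs are
those of a first price auction without reserve.

We give a direct proof of their theorem. One envelope step shows that, however a
bidder deviates, she pays on average at least the highest rival value when she
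wins. So she cannot beat her second price payoff, and the equilibrium strategy
attains it. The proof treats all deviations at once. It does not use Myerson's
payment identity, the equilibrium theory of first price auctions, or revenue
equivalence.
\end{abstract}

\section{Introduction}

Sellers of online advertising meet the same buyers many times and tune their
auctions on past bids. A buyer's strategy then affects the rules she faces, and
an auction that is truthful when played once need not remain so. For the Myerson
auction \cite{Myerson} with symmetric bidders, Abeille et al.\
\cite[Section 4.2]{ACENP} give an explicit equilibrium. A bidder with value $x$
bids the average of the first price bids of all types above $x$, and the seller
gains nothing from her optimization.

The shortest earlier proof we know comes from the work of Tang and Zeng
\cite[Section 5]{TZ}, which predates \cite{ACENP}. They apply Myerson's payment
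identity to express a bidder's payoff through her virtual bid, recognize the
payoff of a first price auction, and use ironing to reduce irregular deviations
to regular ones. The classical equilibrium theorem for first price auctions
\cite[Chapter 2]{Krishna} then gives the virtual bids, from which the bids are
recovered. Abeille et al.\ explain their theorem by the same analogy and prove it
with directional derivatives. The survey \cite[Section 4.3.6]{Survey} also
presents the result through this reduction. Related equivalences have been
studied for sponsored search \cite{DLX} and under budget constraints \cite{Chen}.

\medskip

The reduction makes two conversions. The payment identity turns prices into
virtual bids, and the first price equilibrium relates virtual bids to rival
values. We skip both and compare prices with rival values directly. Against the
equilibrium, the price that the seller offers a bidder is the best fixed price in
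hindsight, with the highest rival value playing the role of a cost. Such prices
cover that cost on average. The bidder therefore pays at least her externality,
and Vickrey's argument \cite{Vickrey} for the second price auction applies.

The theorem and the strategy are due to \cite{TZ,ACENP}, and our tools are
classical. Reading the Myerson auction as monopoly pricing is the idea of Bulow
and Roberts \cite{BR}. Our main lemma is a continuous version of the ``be the
leader'' inequality of online learning \cite{KV}, proved by the envelope argument
of Milgrom and Segal \cite{MS}. Our contribution is to observe that this one step
can replace the whole reduction. We have not found this argument in the
literature.

Section~\ref{sec:setting} fixes the model. Section~\ref{sec:myerson} proves two
short lemmas and the theorem. The Appendix recalls ironing, which is needed only
to read the price off the auction rules.

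\section{Setting}\label{sec:setting}

There are $K\ge2$ bidders. Their values $X_1,\dots,X_K$ are independent copies of
a random variable $X$ with finite mean and distribution function $F$. Its density
$f$ is positive on $(l,u)$ and zero elsewhere, where $0\le l<u\le\infty$. We do
not assume that $F$ is regular. Identities involving densities are meant almost
everywhere.

A \emph{strategy} is a measurable map $\beta:(l,u)\to[0,\infty)$ such that the
bid $B=\beta(X)$ has finite mean. (Without a tail condition the seller may have
no optimal price.) Strategies need not be monotone or continuous.

\subsection{The revenue maximizing auction}

For a bid $B$, write $D(p)=\Prob(B\ge p)$. If $B$ has a density $h$, its virtual
value is
\[
\psi_B(b)=b-\frac{D(b)}{h(b)} .
\]
The bid is \emph{regular} if it is supported on an interval on which $h>0$ and
$\psi_B$ is nondecreasing. For any other bid, $\psi_B$ is replaced by its ironed
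version (Appendix~\ref{app:ironing}).

The seller knows the distribution of each bid and runs the Myerson auction for
these distributions. The highest nonnegative virtual bid wins, ties are broken
uniformly at random, and the winner pays the threshold in her support from which
she would win. If bids are values, this auction maximizes expected revenue among
truthful, individually rational auctions \cite{Myerson}. We use that fact only in
the final comparison with truthful bidding.

\subsection{The buyer's problem}

Fix the strategies of bidders $2,\dots,K$. Let $\Pi(\beta)$ be the expected value
that bidder~1 receives minus her expected payment, when she uses $\beta$ and the
auction is fitted to the resulting bid distributions. A strategy is a
\emph{symmetric equilibrium} if it maximizes $\Pi$ when all her rivals use it.

Let $Y=\max_{j\ge2}X_j$, with distribution function $G=F^{K-1}$ and density $g$.
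For $l<x\le u$, put
\begin{equation}\label{eq:betaI}
\bI(x)=\E[Y\mid Y\le x]=\frac1{G(x)}\int_l^x t\,g(t)\,dt .
\end{equation}
This is the usual symmetric bid in the first price auction without reserve, but
we need only the formula. It shows that $\bI$ is positive, continuous, strictly
increasing and at most $\E Y$.

\section{Results for the Myerson auction}\label{sec:myerson}

\subsection{Key lemmas}

Fix a bid $B$. A \emph{monopoly price at cost $c$} is a maximizer of $(p-c)D(p)$
over $p\in[0,\infty]$. The price $\infty$ stands for making no offer, and earns
$0$. The first lemma restates the auction rules in these terms.

\begin{lemma}[\cite{BR}]\label{lem:price}
For $c\ge0$, the threshold from which the virtual value of $B$ is at least $c$ is
a monopoly price at cost $c$.
\end{lemma}

\begin{proof}
Let $B$ be regular. On its support, $(p-c)D(p)$ has derivative
$(c-\psi_B(p))h(p)$, which is positive before the threshold and nonpositive after
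it. Prices outside the support do no better than its endpoints. Ironed bids are
checked in Appendix~\ref{app:ironing}.
\end{proof}

\begin{lemma}\label{lem:leader}
For each $y\in(l,u)$, let $p(y)$ be a monopoly price at cost $\bI(y)$. Then
\[
\E\big[(p(Y)-Y)\,D(p(Y))\big]=\sup_{p}\,(p-\E Y)\,D(p)\ \ge\ 0 .
\]
\end{lemma}

\begin{proof}
For $l\le y\le u$, put
\[
\Phi_p(y)=\int_l^y (p-t)\,D(p)\,g(t)\,dt,\qquad M(y)=\sup_p\Phi_p(y).
\]
By \eqref{eq:betaI}, $\Phi_p(y)=G(y)\,(p-\bI(y))\,D(p)$ for $y>l$. So $p(y)$
attains the supremum $M(y)$.

Since $pD(p)\le\E B$, all the integrands are dominated by the integrable function
$(\E B+t)g(t)$. Hence $M$ is absolutely continuous on $[l,u]$. At almost every
$y$, the functions $M$, $\int_l^y g$ and $\int_l^y tg$ are differentiable, the
last two with derivatives $g(y)$ and $yg(y)$. At such a point the nonnegative
function $M-\Phi_{p(y)}$ vanishes, and so does its derivative:
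\[
M'(y)=(p(y)-y)\,D(p(y))\,g(y).
\]
Integrate, using $M(l)=0$ and $M(u)=\sup_p(p-\E Y)D(p)$. The price $p=\E Y$ shows
that this supremum is nonnegative.
\end{proof}

\paragraph{Interpretation.}
Imagine a monopolist who meets the costs $t$ in increasing order, with weights
$g(t)$. The average cost up to $y$ is $\bI(y)$, so $p(y)$ is the best fixed price
for all costs met so far, the current one included. A monopolist who always uses
this ``leader'' earns as much as the best fixed price overall. In particular she
does not lose money.

\subsection{The case of symmetric bidders}

\begin{theorem}[\cite{ACENP,TZ}]\label{thm:main}
The strategy
\[
\beq(x)=\E\big[\bI(X)\mid X\ge x\big]
\]
is strictly increasing, solves
\begin{equation}\label{eq:ode}
\beq(x)+\beq'(x)\,\big(\psi_X(x)-x\big)=\bI(x),
\end{equation}
and is a symmetric equilibrium. It gives each bidder her expected payoff in the
first price auction without reserve. This is at least her payoff when everyone
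bids truthfully in the Myerson auction. It is strictly larger whenever the
reserve price $r$ of that auction exceeds $l$, which is always the case if $l=0$.
\end{theorem}

\paragraph{Discussion.}
Here $\psi_X(x)-x=-(1-F(x))/f(x)$, without ironing. Any other solution of
\eqref{eq:ode} differs from $\beq$ by a nonzero multiple of $1/(1-F)$ and has no
finite mean. So $\beq$ is the only strategy that solves \eqref{eq:ode}.

The condition for strict improvement is implicit in \cite{ACENP}, where the proof
takes values to start at $0$. It cannot simply be dropped. For values uniform on
$[2,3]$, the truthful Myerson auction is already the second price auction without
reserve, and the two payoffs are equal.

\begin{proof}
$\bullet$ \textbf{The candidate.}
We have $\bI<\beq\le\E Y$ on $(l,u)$. Differentiating
$(1-F(x))\beq(x)=\int_x^u\bI f$ gives
\[
\beq(x)-\beq'(x)\,\frac{1-F(x)}{f(x)}=\bI(x).
\]
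This is \eqref{eq:ode}, and it shows that $\beq'>0$. At the point $\beq(x)$, the
bid $\beq(X)$ has tail $1-F(x)$ and density $f(x)/\beq'(x)$, so the left-hand
side is its virtual value. Thus this bid is regular, and its virtual bid is
$\bI(X)$.

\medskip\noindent
$\bullet$ \textbf{No strategy earns more than $\E(X_1-Y)^+$.}
Let the rivals use $\beq$, and let bidder~1 bid $B=\beta(X_1)$ for any strategy
$\beta$. The highest rival virtual bid is $\bI(Y)$. It is positive, atomless and
independent of $B$, so almost surely bidder~1 is not tied with it. By
Lemma~\ref{lem:price}, she wins on the event $W=\{B\ge p(Y)\}$ and pays $p(Y)$,
where $p(y)$ is a monopoly price at cost $\bI(y)$. Write
$X_1-p(Y)=(X_1-Y)-(p(Y)-Y)$. Since $\Prob(W\mid Y)=D(p(Y))$,
Lemma~\ref{lem:leader} gives
\begin{equation}\label{eq:payoff}
\Pi(\beta)=\E\big[(X_1-Y)\ind_W\big]-\sup_p\,(p-\E Y)\,D(p)\ \le\ \E(X_1-Y)^+ .
\end{equation}

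\noindent
$\bullet$ \textbf{The candidate earns this much.}
If $\beta=\beq$, then $W=\{\bI(X_1)>\bI(Y)\}=\{X_1>Y\}$ almost surely. Also
$B\le\E Y$, so the supremum in \eqref{eq:payoff} is $0$. Equality holds, and
$\beq$ is a symmetric equilibrium.

\medskip\noindent
$\bullet$ \textbf{Comparison of payoffs.}
By \eqref{eq:betaI}, $\E(X_1-Y)^+=\E[(X_1-\bI(X_1))\ind_{\{X_1>Y\}}]$, which is
the first price payoff. It is also the payoff in the second price auction without
reserve. In a symmetric auction, $K$ times a bidder's payoff equals expected
welfare minus expected revenue. The truthful Myerson auction has at least the
revenue of the second price auction, and at most its welfare, so its payoff is no
larger. If $r>l$, it leaves the item unsold with probability $F(r)^K>0$, so its
welfare and payoff are strictly smaller. Finally, $r$ maximizes $p(1-F(p))$ by
Lemma~\ref{lem:price}, so $r>0$.
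\end{proof}

\paragraph{Example: two uniform bidders.}
For $K=2$ and values uniform on $[0,1]$, we get $\bI(x)=x/2$, $\beq(x)=(1+x)/4$
and an equilibrium payoff of $1/6$. A bidder who deviates to truthful bidding is
offered the price $p(Y)=1/2+Y/4$. The identity in \eqref{eq:payoff} then reads
$7/96=13/96-1/16$.

\paragraph{Payoffs written with virtual bids.}
In \cite{ACENP} the payoff is written as $\E[(X_1-V)\ind_W]$, where $V$ is the
virtual bid of bidder~1. By Myerson's payment identity, this equals our $\Pi$. If
one takes that expression as the definition, the comparison with $Y$ needs
neither lemma. Given $X_1$, the event $W=\{\bI(Y)\le V\}$ is either null or of
the form $\{Y\le t\}$, and then $\E[Y\mid Y\le t]=\bI(t)\le V$. Hence
$\E[V\ind_W]\ge\E[Y\ind_W]$, with equality when $V=\bI(X_1)$. This variant is in
essence the textbook verification of the first price equilibrium. It takes the
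payment identity for granted, whereas the proof above starts from the prices
actually charged.

\section{Conclusion}

The equilibrium rests on the single identity in \eqref{eq:payoff}. Against
$\beq$, a bidder earns her marginal contribution to welfare, minus the profit
that a monopolist with cost $\E Y$ could make from her bids. The strategy $\beq$
maximizes the first term and makes the second one zero.

\begin{thebibliography}{99}
\bibitem{ACENP} M.~Abeille, C.~Calauz\`enes, N.~El Karoui, T.~Nedelec and
V.~Perchet. Explicit shading strategies for repeated truthful auctions.
arXiv:1805.00256, 2018.
\bibitem{BR} J.~Bulow and J.~Roberts. The simple economics of optimal auctions.
\emph{Journal of Political Economy} 97(5):1060--1090, 1989.
\bibitem{Chen} Z.~Chen, M.~Yang, C.~Wang, J.~Li, Z.~Cai, Y.~Ren, Z.~Zhu and
X.~Deng. Budget-constrained auctions with unassured priors: strategic equivalence
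and structural properties. arXiv:2203.16816, 2022.
\bibitem{DLX} X.~Deng, T.~Lin and T.~Xiao. Private data manipulation in optimal
sponsored search auction. \emph{Proceedings of The Web Conference}, 2676--2682,
2020.
\bibitem{KV} A.~Kalai and S.~Vempala. Efficient algorithms for online decision
problems. \emph{Journal of Computer and System Sciences} 71(3):291--307, 2005.
\bibitem{Krishna} V.~Krishna. \emph{Auction Theory}, second edition. Academic
Press, 2009.
\bibitem{MS} P.~Milgrom and I.~Segal. Envelope theorems for arbitrary choice
sets. \emph{Econometrica} 70(2):583--601, 2002.
\bibitem{Myerson} R.~B.~Myerson. Optimal auction design. \emph{Mathematics of
Operations Research} 6(1):58--73, 1981.
\bibitem{Survey} T.~Nedelec, C.~Calauz\`enes, N.~El Karoui and V.~Perchet.
Learning in repeated auctions. arXiv:2011.09365, 2020.
\bibitem{TZ} P.~Tang and Y.~Zeng. How to manipulate truthful prior-dependent
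mechanisms? arXiv:1606.02409, 2016.
\bibitem{Vickrey} W.~Vickrey. Counterspeculation, auctions, and competitive
sealed tenders. \emph{Journal of Finance} 16(1):8--37, 1961.
\end{thebibliography}

\appendix
\section{Ironing: reminders}\label{app:ironing}

Let $B\ge0$ have finite mean. For $s\in(0,1]$, put $v(s)=\max\{b:D(b)\ge s\}$.
The revenue curve $R(s)=s\,v(s)$, with $R(0)=0$, is upper semicontinuous on
$[0,1]$. Let $\bar R$ be its least concave majorant. The ironed virtual value of
a bid $b$ is the left derivative of $\bar R$ at $D(b)$. The threshold at level
$c$ is $p=v(q)$, where $q$ is the largest point at which this derivative is at
least $c$. If there is no such point, $q=0$ and $p=\infty$.

\begin{proof}[Proof of Lemma~\ref{lem:price} for ironed bids]
By concavity, $q$ is the largest maximizer of $\bar R(s)-cs$. Every point of the
graph of $\bar R$ is a convex combination of points of the graph of $R$, so $q$
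is also the largest maximizer of $R(s)-cs$. For any price $p'$, with $s=D(p')$,
\[
(p'-c)\,D(p')\ \le\ R(s)-cs\ \le\ R(q)-cq .
\]
If $q=0$, the right-hand side is $0$ and $p=\infty$ is optimal. Otherwise it
equals $(p-c)q\ge0$, which is at most $(p-c)D(p)$ because $D(p)\ge q$. So $p$ is
optimal, and equality holds throughout for $p'=p$. Then $D(p)$ maximizes
$R(s)-cs$, which forces $D(p)=q$. The virtual bid is therefore at least $c$
exactly when $D(B)\le D(p)$, and almost surely this means $B\ge p$.
\end{proof}

\end{document}
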